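\documentclass[10pt,envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\vl}[1]{\langle #1\rangle}

\title{On Ground Term Rewriting Systems\\ Having Isomorphic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A ground term rewriting system with an initial term describes an infinite graph, whose vertices are the terms it derives. These graphs generalize pushdown graphs and have a decidable first-order theory with reachability. We study whether one can decide that two systems describe isomorphic graphs, as one can for pushdown graphs. For finite systems we show that this is undecidable, even when one graph is fixed and labels and orientations are ignored. The rooted problem is $\Pi^0_1$-complete, and two isomorphic graphs may have no computable isomorphism. For recognizable systems the problem is $\Sigma^1_1$-complete, hence as hard as for arbitrary computable graphs.
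\end{abstract}

\section{Introduction}

Rewriting systems are a standard way of giving finite descriptions of infinite graphs. Rewriting words at one end yields the pushdown graphs of Muller and Schupp \cite{ms85}. Rewriting ground subterms of a term yields the larger family of \emph{ground term rewriting graphs}, studied by L\"oding \cite{lo02,lo03}. This family contains the infinite grid, yet its first-order theory with reachability is decidable \cite{dt90}. Meyer \cite{me04} extended ground systems to \emph{suffix} systems and asked how their graphs compare with the former. All such families are defined and compared up to isomorphism, so a basic question about each of them is whether one can tell that two descriptions denote the same graph. For pushdown graphs, and more generally for equational graphs, Courcelle \cite{co89} proved that one can. To our knowledge, the question had not been settled for ground term rewriting graphs.

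We answer it negatively and determine the degree of the problem. There is a fixed finite system such that isomorphism with its graph is $\Pi^0_1$-complete (Theorem~\ref{th:finite}). The hardness already holds for regular tree grammars, and for every equivalence between isomorphism of labelled graphs and elementary equivalence of the underlying undirected graphs. Some isomorphic graphs of finite systems have no computable isomorphism (Theorem~\ref{th:noncomp}). When the two sides of a rule may be recognizable sets, the problem is $\Sigma^1_1$-complete (Theorem~\ref{th:rec}). We also answer the two questions of \cite{me04} on the graphs of suffix systems, by a short reduction from a theorem of Vorobyov (Proposition~\ref{prop:suffix}).

The closest earlier results concern automatic graphs. Their isomorphism problem is undecidable \cite{bg04}, indeed $\Sigma^1_1$-complete \cite{knrs07}, and it remains undecidable on several small subclasses \cite{kll10}. Most of these proofs use the configuration graph of a Turing machine. This is not available here, since reachability is decidable for ground systems and rewritings in disjoint subterms cannot be synchronized. Our starting point is that an isomorphism also preserves paths which follow some edges \emph{backwards}. A backward step must land on a term derivable from the initial one, and this condition is enough to synchronize disjoint subterms. We combine this observation with three known ideas: twisting a double cover, as in the theory of signed graphs \cite{ha53} and in \cite{cfi92}; hiding the length of a computation among paths of all lengths, as in \cite{knrs07}; and recording the history of a computation \cite{be73}.

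Section~\ref{sec:prelim} recalls the definitions and gives the upper bounds. Section~\ref{sec:twist} presents the main construction, which is applied to finite systems in Section~\ref{sec:finite}. The last two parts deal with recognizable systems and with suffix systems.

\section{Terms and Graphs}
\label{sec:prelim}

Let $T(F)$ be the set of ground terms over a finite ranked alphabet $F$. A subset of $T(F)$ is \emph{recognizable} if a finite tree automaton accepts it. A \emph{recognizable ground system} $R$ consists of an alphabet $F$, an initial term, and finitely many rules $U \xrightarrow{\lambda} V$, where $\lambda$ is a label and $U,V \subseteq T(F)$ are recognizable. It is \emph{finite} if all these sets are singletons. We write $s \xrightarrow{\lambda} t$ when $t$ is obtained from $s$ by replacing one occurrence of a subterm in $U$ by a term in $V$, for such a rule.

As in \cite{lo02,lo03}, the \emph{graph} $G(R)$ has for vertices the terms derivable from the initial term, which is called its \emph{root}. Its edges are the rewriting steps between these terms. An \emph{isomorphism} is a bijection which, together with its inverse, preserves labelled edges. It is \emph{rooted} if it maps root to root. The \emph{underlying graph} is the simple undirected graph obtained by forgetting the root, the labels and the orientation. Walks, cycles, components and degrees always refer to the underlying graph. Two graphs are \emph{elementarily equivalent} if they satisfy the same first-order sentences.

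\begin{theorem}[\cite{br69,dt90,lo03}]
\label{th:known}
For a recognizable ground system $R$, the vertex set of $G(R)$ is effectively recognizable. The first-order theory with reachability of $G(R)$ is decidable uniformly in $R$, and so is that of the rewriting graph of $R$ on all of $T(F)$.
\end{theorem}

\begin{proposition}
\label{prop:upper}
For finite systems, rooted isomorphism is in $\Pi^0_1$ and isomorphism is in $\Sigma^0_2$. For recognizable systems, both are in $\Sigma^1_1$.
\end{proposition}

\begin{proof}
The graphs are uniformly computable, which gives the last claim. For a finite system, a term has finitely many successors and predecessors, and one can decide which of them are vertices. So the ball of radius $n$ around a vertex is finite and computable. By K\"onig's lemma, two connected locally finite graphs with distinguished vertices are isomorphic if and only if their balls of every radius are. For unrooted isomorphism, one first guesses the image of the root. \qed
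\end{proof}

\section{Twisted Systems}
\label{sec:twist}

This section associates a finite ground system with a regular graph on words, some of whose edges are \emph{twisted}. We show that twisting changes the graph of the system exactly when some cycle contains an odd number of twisted edges.

Let $\Sigma$ be a finite alphabet containing a blank $\square$. We write $p=(p_0,p_1)$ for a letter of $\Sigma^2$, and identify a word $e \in (\Sigma^2)^+$ with a pair $(e_0,e_1)$ of words of equal length. Fix regular languages $\tau \subseteq E \subseteq (\Sigma^2)^+$. Let $\tau(e) \in \Z$ be $1$ if $e \in \tau$ and $0$ otherwise.

\begin{definition}
The undirected graph $X_E$ has vertex set $\Sigma^+ \times \{0,1\}$. Each $e \in E$ is an edge between $(e_0,0)$ and $(e_1,1)$, called a \emph{link}, and it is \emph{twisted} if $e \in \tau$. There is also a \emph{padding edge} between $(u,0)$ and $(u\square,0)$ for each $u \in \Sigma^+$. A \emph{potential} for $\tau$ is a map from the vertices to $\Z$ which takes different values at the ends of an edge if and only if this edge is a twisted link.
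\end{definition}

By considering a spanning forest, one sees that a potential exists if and only if every cycle contains an even number of twisted links \cite{ha53}.

\paragraph{The system.}
There is one binary symbol $f$, and all other symbols are constants. We write $b_1 \dots b_n c$ for the term $f(b_1,f(b_2,\dots f(b_n,c)\dots))$, and call $b_1 \dots b_n$ its \emph{side word}. Side words use three kinds of constants: \emph{vertex letters} $\vl{a,i}$, \emph{link letters} $p$, and \emph{meeting letters} $[p,i]$. Here and below, $a \in \Sigma$, $p \in \Sigma^2$, $i \in \{0,1\}$ and $s,s_0,s_1 \in \Z$.

Take a complete deterministic automaton, with initial state $q_0$ and transition function $\delta$, which recognizes both $E$ and $\tau$ by two sets of final states. The system $R(E,\tau)$ has initial term $S$ and the following rules.
\begin{itemize}
\item \emph{Generating rules}, each labelled by the side letter it produces:
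\[
S \to \vl{a,i}\,S_i, \qquad S_i \to \vl{a,i}\,S_i, \qquad
S \to p\,Q_{\delta(q_0,p)}, \qquad Q_q \to p\,Q_{\delta(q,p)}.
\]
\item \emph{Ending rules}, labelled $\fin$:
\[
S_i \to x_{i,s}, \qquad Q_q \to z_{s,s+t} \quad\text{if $q$ is final for $E$},
\]
where $t=1$ if $q$ is final for $\tau$ and $t=0$ otherwise.
\item \emph{Side rules}, labelled $\step$:
\[
p \to [p,i], \qquad \vl{p_i,i} \to [p,i].
\]
\item \emph{Bottom rules}, labelled $\step$:
\[
x_{i,s} \to y_{i,s}, \qquad z_{s_0,s_1} \to y_{i,s_i}, \qquad
x_{0,s} \to \vl{\square,0}\,x_{0,s}.
\]
\end{itemize}
We write $G_\tau$ for the graph of this system. The notations $\vl{u,i}$ and $[e,i]$ are extended to words letter by letter.

\begin{example}
For a link $e \in E$ and $t=\tau(e)$, the graph $G_\tau$ contains the path
\[
\vl{e_0,0}\,x_{0,s} \xrightarrow{*} [e,0]\,y_{0,s} \xleftarrow{*}
e\,z_{s,s+t} \xrightarrow{*} [e,1]\,y_{1,s+t} \xleftarrow{*}
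\vl{e_1,1}\,x_{1,s+t}.
\]
No rule reads more than one constant. Nevertheless this path turns $e_0$ into $e_1$, and its middle term is a vertex only because $e$ belongs to $E$.
\end{example}

For a vertex $v=(u,i)$ of $X_E$, let $K_v$ be the set of words obtained from $\vl{u,i}$ by any number of side rules. For $e \in (\Sigma^2)^+$, define $K_e$ in the same way, starting from the word $e$.

\begin{lemma}
\label{lem:cubes}
The sets $K_v$ are pairwise disjoint, and so are the sets $K_e$. The sets $K_e$ and $K_v$ meet only if $v=(e_i,i)$ for some $i$, and their intersection is then $\{[e,i]\}$.
\end{lemma}

\begin{proof}
A meeting letter $[p,i]$ comes from exactly one link letter, $p$, and exactly one vertex letter, $\vl{p_i,i}$. This gives disjointness. A word of $K_e \cap K_{(u,i)}$ consists of meeting letters. All of them have second component $i$, so the word is $[e,i]$ and $u=e_i$. \qed
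\end{proof}

\paragraph{The graph.}
We now name the vertices of $G_\tau$ in a way which depends neither on $\tau$ nor on the automaton. The \emph{single} vertices are:
\begin{itemize}
\item the root $S$;
\item the terms $wS_i$ with $w \in K_{(u,i)}$;
\item the terms $wQ_{\delta(q_0,e)}$ with $w \in K_e$, which we name $(w,Q)$.
\end{itemize}
The last name is unambiguous because $w$ determines $e$. The other vertices come in pairs. Let $D$ be the set of the following elements:
\begin{itemize}
\item $(w,x_i)$ and $(w,y_i)$, for $w \in K_{(u,i)}$;
\item $(w,z)$, $(w,y_0)$ and $(w,y_1)$, for $w \in K_e$ and $e \in E$.
\end{itemize}
For $d \in D$ and $s \in \Z$, let $d^s$ be the term $wx_{i,s}$, $wy_{i,s}$ or $wz_{s,s+\tau(e)}$, according to the form of $d$. We call $d^s$ a \emph{double} vertex, lying on \emph{sheet} $s$. All the listed terms are derivable, and their set is closed under the rules. Hence they are exactly the vertices of $G_\tau$.

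With these names, the edges between single vertices do not depend on $\tau$. Neither do the edges labelled $\fin$, which lead from $wS_i$ to both $(w,x_i)^0$ and $(w,x_i)^1$, and from $(w,Q)$ to both $(w,z)^0$ and $(w,z)^1$ when $(w,z) \in D$. To describe the remaining edges, we make $D$ a graph with edges
\begin{enumerate}
\item[(a)] $(w,\xi) \to (w',\xi)$, where $w'$ comes from $w$ by one side rule;
\item[(b)] $(w,x_i) \to (w,y_i)$ and $(w,z) \to (w,y_0)$;
\item[(c)] $(w,x_0) \to (w\vl{\square,0},x_0)$;
\item[(d)] $(w,z) \to (w,y_1)$.
\end{enumerate}
An edge of type (d) with $w \in K_e$ has \emph{weight} $\tau(e)$, and all others have weight $0$. Two elements of $D$ are joined by at most one edge. An edge $d \to d'$ of weight $t$ yields the two edges $d^s \xrightarrow{\step} d'^{\,s+t}$ of $G_\tau$, and there are no further edges.

Define a map $\kappa$ from $D$ to the vertices of $X_E$ by
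\begin{align*}
\kappa(w,x_i) = \kappa(w,y_i) &= (u,i) && \text{for } w \in K_{(u,i)},\\
\kappa(w,z) = (e_0,0), \quad \kappa(w,y_i) &= (e_i,i) && \text{for } w \in K_e,\ e \in E.
\end{align*}
By Lemma~\ref{lem:cubes}, the two lines agree whenever both apply.

\begin{lemma}
\label{lem:lift}
The map $\kappa$ sends the two ends of an edge of type (a) or (b) to the same vertex, an edge of type (c) to a padding edge, and an edge of type (d) with $w \in K_e$ to the link $e$. Moreover, if a walk of $X_E$ from $\kappa(d)$ to $\kappa(d')$ crosses twisted links $n$ times, then $D$ has a walk from $d$ to $d'$ of total weight $n \bmod 2$.
\end{lemma}

\begin{proof}
The first claim follows from the definitions, since each $K_v$ and each $K_e$ is closed under the side rules. Every edge of $X_E$ is the image of an edge of type (c) or (d). It is therefore enough to show that $\kappa^{-1}(v)$ is connected by edges of types (a) and (b), for each $v=(u,i)$.

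The elements $(w,x_i)$ and $(w,y_i)$ with $w \in K_v$ form such a connected set. For each link $e$ with $e_i=u$, the elements $(w,y_i)$ with $w \in K_e$ are connected, and one of them, $([e,i],y_i)$, lies in the first set. Finally, if $i=0$, each $(w,z)$ is adjacent to $(w,y_0)$. \qed
\end{proof}

We can now compare $G_\tau$ with the untwisted graph $G_\emptyset$, built from the same language $E$.

\begin{proposition}
\label{prop:twist}
\begin{enumerate}
\item If $\pi$ is a potential for $\tau$, then the map which fixes the names of single vertices and sends $d^s$ to $d^{\,s+\pi(\kappa(d))}$ is a rooted isomorphism from $G_\emptyset$ to $G_\tau$.
\item If $\tau$ has no potential, then the underlying graphs of $G_\emptyset$ and $G_\tau$ are not elementarily equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Edges between single vertices are preserved. Edges labelled $\fin$ are preserved because they lead to both sheets. By Lemma~\ref{lem:lift}, the weight of an edge $d \to d'$ is $\pi(\kappa(d))+\pi(\kappa(d'))$. So the two edges above it in $G_\emptyset$ are mapped onto the two edges above it in $G_\tau$.

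2. Some cycle of $X_E$ contains an odd number of twisted links. By Lemma~\ref{lem:lift}, $D$ has a closed walk $\gamma_0$ of weight $1$. Let $m$ be its length.

A vertex has the same degree in $G_\emptyset$ and in $G_\tau$, and this degree does not depend on its sheet. The degree is also at least the length of the side word $w$. Indeed, at each position of $w$ one can apply or undo a side rule while staying in the set $K_v$ or $K_e$ which makes the term a vertex. Hence, for every $k$, only finitely many vertices have degree at most $k$. Choose $k$ so that these include all vertices above $\gamma_0$.

We count, in both graphs, the closed walks of length $m$ through vertices of degree at most $k$. We group them by their projection $\gamma$, obtained by forgetting sheets. There are two cases.
\begin{itemize}
\item Suppose that $\gamma$ visits a single vertex. Read cyclically, it has some number $r$ of maximal segments in $D$. Each segment has exactly two lifts, and they can be chosen independently. So $\gamma$ has $2^r$ closed lifts in both graphs.
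\item Suppose that $\gamma$ stays in $D$. It has two closed lifts in $G_\emptyset$. In $G_\tau$ it has two if its weight is $0$, and none otherwise.
\end{itemize}
Because of $\gamma_0$, the number $n$ of these walks in $G_\emptyset$ is strictly greater than their number in $G_\tau$. The existence of $n$ distinct closed walks of length $m$ through vertices of degree at most $k$ is expressed by a first-order sentence. \qed
\end{proof}

\section{Isomorphism for Finite Systems}
\label{sec:finite}

We now let $X_E$ describe the computations of a Turing machine. A single twisted link will be enough, since it lies on a cycle exactly when a given computation halts.

Let $M$ be a deterministic Turing machine with a one-way infinite tape, and let $\Sigma$ consist of its states and tape symbols. A word with exactly one state \emph{encodes} a configuration in the usual way. The encodings of one configuration differ by trailing blanks. The initial configuration on a non-empty input $u$ is encoded by $q_{\mathrm{in}}u$. Let $E_M$ consist of
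\begin{itemize}
\item all pairs $(w,w)$ with $w \in \Sigma^+$;
\item all pairs $(w,w')$ of words of equal length which encode a configuration and its successor.
\end{itemize}
This is a regular language over $\Sigma^2$. Say that two configurations \emph{meet} if the runs starting from them have a configuration in common. As $M$ is deterministic, this is an equivalence relation.

\begin{lemma}
\label{lem:meet}
If $w$ encodes a configuration $c$, the component of $(w,i)$ in $X_{E_M}$ consists of all $(w',j)$ such that $w'$ encodes a configuration which meets $c$.
\end{lemma}

\begin{proof}
An edge which has an encoding at one end joins encodings of equal or consecutive configurations. Conversely, the links $(w,w)$ and the padding edges connect all the encodings of a configuration, on both sides. Every step of $M$ gives a link between sufficiently long encodings. \qed
\end{proof}

\begin{theorem}
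\label{th:finite}
There are a finite ground system $R_0$, a $\Pi^0_1$-complete set $A$, and a computable map $u \mapsto R_u$ to finite ground systems such that:
\begin{itemize}
\item if $u \in A$, there is a rooted isomorphism from $G(R_0)$ to $G(R_u)$;
\item if $u \notin A$, the underlying graphs of $G(R_0)$ and $G(R_u)$ are not elementarily equivalent.
\end{itemize}
In particular, isomorphism of the graphs of finite ground systems is undecidable. Rooted isomorphism is $\Pi^0_1$-complete, and so is isomorphism with the fixed graph $G(R_0)$.
\end{theorem}

\begin{proof}
Take a machine $M$ whose set $A$ of non-halting inputs is $\Pi^0_1$-complete. We let $M$ keep its input on a separate track, and erase its tape just before halting. We may thus assume the following.
\begin{itemize}
\item Every halting run from an initial configuration takes at least two steps. It ends in the configuration encoded by the one-letter word $h$, where $h$ is the halting state.
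\item Every configuration of an infinite run from an initial configuration determines the input.
\end{itemize}
For each input $u$, let $r_u=(q_{\mathrm{in}}u,\ h\square^{|u|})$. By the first assumption, $r_u \notin E_M$. The language $E$ obtained by adding all the $r_u$ to $E_M$ is regular. We set
\[
R_0 = R(E,\emptyset), \qquad R_u = R(E,\{r_u\}).
\]

If $M$ halts on $u$, the ends of $r_u$ are connected in $X_{E_M}$ by Lemma~\ref{lem:meet}. So $X_E$ has a cycle containing exactly one twisted link, and there is no potential.

Suppose that $M$ does not halt on $u$, and let $C$ be the component of $(q_{\mathrm{in}}u,0)$ in $X_{E_M}$. By Lemma~\ref{lem:meet}, $C$ contains no encoding of $h$. It contains no encoding of another initial configuration either: the run from such a configuration would be infinite and would meet the run on $u$, against the second assumption. Hence $r_u$ is the only edge of $X_E$ which leaves $C$, and the characteristic function of $C$ is a potential.

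Proposition~\ref{prop:twist} now gives the two items, and Proposition~\ref{prop:upper} gives the upper bound for rooted isomorphism. Finally, the root of $G(R_0)$ has no incoming edge. In any graph $G(R)$ only the root can have this property, so every isomorphism with $G(R_0)$ is rooted. \qed
\end{proof}

All left-hand sides in $R(E,\tau)$ are constants, so these systems are regular tree grammars. Reading the term $b_1 \dots b_nc$ as a word, they are also context-free word grammars.

\begin{corollary}
It is undecidable whether two regular tree grammars, or two context-free grammars, have isomorphic graphs of sentential forms under one-step derivation. This holds with or without labels and orientation, and also for elementary equivalence.
\end{corollary}

One might still hope that isomorphic graphs are always related by a finite mechanism, such as a rational term relation in the sense of \cite{ra97,me04}. Rational relations are recursively enumerable, so the next result excludes this.

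\begin{theorem}
\label{th:noncomp}
There are two finite ground systems whose graphs are isomorphic, but not by any computable isomorphism.
\end{theorem}

\begin{proof}
Take a machine $M$ with two halting configurations, encoded by the one-letter words $h_0$ and $h_1$, such that the sets $A_0$ and $A_1$ of inputs leading to them are recursively inseparable. Let $\tau=\{(h_0,h_1)\}$ and $E=E_M \cup \tau$. The two halting configurations do not meet. So the characteristic function $\pi$ of the component of $(h_1,1)$ in $X_{E_M}$ is a potential. Let $\varphi_\pi : G_\emptyset \to G_\tau$ be the isomorphism given by Proposition~\ref{prop:twist}.

Let $\varphi : G_\emptyset \to G_\tau$ be any isomorphism. It fixes the root. A vertex has at most one outgoing edge with a given generating label, so $\varphi$ fixes $\vl{w,0}S_0$ for every $w \in \Sigma^+$. The two $\fin$-successors of this vertex are $d_w^0$ and $d_w^1$, where $d_w=(\vl{w,0},x_0)$. Hence
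\[
\varphi(d_w^0)=d_w^{\,\beta(w)}
\]
for some $\beta(w) \in \Z$, which is computable from $\varphi$. The automorphism $\varphi_\pi^{-1} \circ \varphi$ of $G_\emptyset$ sends $d_w^0$ to sheet $\beta(w)+\pi(w,0)$.

Let $u \in A_j$ and $w=q_{\mathrm{in}}u$. Then $\pi(w,0)=j$, and $(w,0)$ is connected to $(h_0,0)$ in $X_E$. By Lemma~\ref{lem:lift}, the vertices $d_w^0$ and $d_{h_0}^0$ are joined in $G_\emptyset$ by a walk of edges labelled $\step$. So are their images under the automorphism. In $G_\emptyset$ such a walk stays on one sheet, so $\beta(w)+j=\beta(h_0)$.

The map $u \mapsto \beta(q_{\mathrm{in}}u)+\beta(h_0)$ thus separates $A_0$ from $A_1$. It follows that $\varphi$ is not computable. \qed
\end{proof}

\section{Isomorphism for Recognizable Systems}
\label{sec:rec}

With recognizable rules, a whole set of terms can be produced in one step. This lets us synchronize three stacks and reproduce the run tree of a machine, each edge being replaced by the same finite pattern. We use this to reach the upper bound of Proposition~\ref{prop:upper}.

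Let $(T_n)_{n \in \N}$ be a standard enumeration of the recursively enumerable, non-empty, prefix-closed subsets of $\N^*$, seen as rooted trees. The set of pairs $(n,n')$ such that $T_n$ and $T_{n'}$ are isomorphic is $\Sigma^1_1$-complete (\cite{gk02}; see also \cite[Lemma 5.3]{knrs07}).

Let $\hat T_n$ be obtained from $T_n$ by doubling every entry of every sequence. Each node of $\hat T_n$ has infinitely many children outside $\hat T_n$, and all their descendants are outside $\hat T_n$. Therefore $T_n \cong T_{n'}$ if and only if some automorphism of the full tree $\N^*$ maps $\hat T_n$ onto $\hat T_{n'}$.

\paragraph{A stack machine.}
A stack is a word over a finite alphabet $\Delta$, with its top on the right. An \emph{instruction} leads from one state to another and applies one operation to each stack. An operation is one of the following:
\begin{itemize}
\item a \emph{replacement} $u/v$, which replaces the suffix $u$ by $v$;
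\item on the first stack only, a \emph{guess}, which appends any word of a given regular set $W \subseteq 0(\Delta \setminus \{0\})^*$.
\end{itemize}
In both cases the result determines the previous content of the stack. A \emph{move} is an application of an instruction to a configuration, together with its result.

We start with a two-stack machine. The following four instructions act on its first stack:
\begin{itemize}
\item from $N$ to $N$, guess a word of $01^*$;
\item from $N$ to $P$, guess a word of $0\{1,2\}^*$;
\item from $P$ to $P$, pop $1$;
\item from $P$ to the initial state of the \emph{test}, pop $0$.
\end{itemize}
The test is a deterministic two-stack machine, with its own states, which uses only replacements. Started on the stacks $\$01^n01^{n_1}\dots 01^{n_k}$ and $\$$, it halts if and only if $(n_1,\dots,n_k) \in \hat T_n$.

We then make two changes. First, each instruction is divided into three, through two fresh states: the first performs the operations and the other two do nothing. Second, we add a third stack, on which each of the new instructions pushes its own name. The resulting machine has two properties.
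\begin{enumerate}
\item[(P1)] No instruction leads from a state to itself. Two states are joined by at most one instruction, in either direction.
\item[(P2)] A configuration is the target of at most one move, and of none if its third stack is empty.
\end{enumerate}
We distinguish three \emph{classes} of instructions: the first guess, the second guess, and all the others.

Let $\rho_n=(N,\ \$01^n,\ \$,\ \varepsilon)$. By (P2), the component of $\rho_n$ in the graph of moves is the tree $Y_n$ of runs from $\rho_n$.

\begin{lemma}
\label{lem:trees}
There is a class-preserving isomorphism of rooted trees between $Y_n$ and $Y_{n'}$ if and only if $T_n \cong T_{n'}$.
\end{lemma}

\begin{proof}
The configurations of $Y_n$ in state $N$ correspond to the sequences $\sigma \in \N^*$. From $\sigma$, the first guess starts one path of length $3$ to each child of $\sigma$. The second guess starts a family of paths which do not branch.

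Guessing $0w21^m$ gives a path of length $3m+3$. So every positive multiple of $3$ occurs infinitely often as a length, and no other finite length occurs. Guessing $01^m$ leads to the test, and gives an infinite path exactly when $\sigma \notin \hat T_n$. Thus the family attached to $\sigma$ has one of two isomorphism types, according to whether $\sigma \in \hat T_n$. The isomorphisms in question therefore exist exactly when some automorphism of $\N^*$ maps $\hat T_n$ onto $\hat T_{n'}$. \qed
\end{proof}

\begin{theorem}
\label{th:rec}
Isomorphism of the graphs of recognizable ground systems is $\Sigma^1_1$-complete, in both its rooted and its unrooted form.
\end{theorem}

\begin{proof}
We use a ternary symbol $f$ and the letters of $\Delta$ as unary symbols. The constants are $S$, the states, and three constants $I_1,I_2,I_3$ for each instruction $I$.

A configuration $(p,\alpha_1,\alpha_2,\alpha_3)$ is identified with the term $f(\alpha_1p,\alpha_2p,\alpha_3p)$. A move of $I$ which produces the stacks $\beta_1,\beta_2,\beta_3$ is determined by these data, and is identified with $f(\beta_1I_1,\beta_2I_2,\beta_3I_3)$. The set $L$ of all moves is recognizable, since it only constrains a suffix of each $\beta_j$.

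For an instruction $I$ of class $c$ from $p$ to $p'$, and for $j \in \{1,2,3\}$, we take the rules
\[
I_j \xrightarrow{(c,j,+)} p', \qquad vI_j \xrightarrow{(c,j,-)} up,
\]
where $u/v$ is the operation of $I$ on stack $j$. If this operation is a guess from $W$, the second rule is instead $\{wI_1 \mid w \in W\} \xrightarrow{(c,1,-)} \{p\}$. The system $R_n$ consists of all these rules, the initial term $S$, and the two rules
\[
\{S\} \xrightarrow{\mathsf{move}} L, \qquad S \xrightarrow{\mathsf{start}} \rho_n .
\]

Each argument of a move $\theta$ can be rewritten in exactly two ways. One gives the corresponding argument of its source and the other that of its target, and neither can be rewritten further. For $\eta \in \{-,0,+\}^3$, let $\theta[\eta]$ be the term whose $j$-th argument is that of the source, of $\theta$, or of the target, according to $\eta_j$. The terms derivable from $\theta$ are the $27$ terms $\theta[\eta]$. Removing $S$ from $G(R_n)$ leaves the graph $U$ on all terms $\theta[\eta]$, which does not depend on $n$.

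We determine which of these terms coincide. The terms $\theta[-,-,-]$ and $\theta[+,+,+]$ are the source and the target of $\theta$. For any other $\eta$, the three leaves of $\theta[\eta]$ include a constant $I_j$ or both states of $I$. By (P1), the term is not a configuration, and it determines $I$ and $\eta$.

For a replacement, the stack before the operation and the stack after it determine each other. For a guess, the latter determines the former. So the term determines $\theta$, except when $I$ is a guess and $\eta_1=-$. In that case, it is shared exactly by the moves of $I$ which have the same source as $\theta$.

There is only one instruction in each of the two classes of guesses. Hence all coincidences are described in terms of the sources, targets and classes of moves. It follows that the component $U_n$ of $\rho_n$ in $U$ consists of the terms $\theta[\eta]$ with $\theta$ in $Y_n$. It also follows that a class-preserving isomorphism $\psi : Y_n \to Y_{n'}$ induces an isomorphism $\theta[\eta] \mapsto \psi(\theta)[\eta]$ from $U_n$ to $U_{n'}$.Suppose that $T_n \cong T_{n'}$ with $n \neq n'$, and take $\psi$ from Lemma~\ref{lem:trees}. Exchange the distinct components $U_n$ and $U_{n'}$ by the induced isomorphism and its inverse, and fix all other vertices. This map preserves $L$ and sends $\rho_n$ to $\rho_{n'}$. It is thus a rooted isomorphism from $G(R_n)$ to $G(R_{n'})$.

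Conversely, an isomorphism from $G(R_n)$ to $G(R_{n'})$ fixes $S$, the only vertex without an incoming edge. So it preserves $L$ and sends $\rho_n$ to $\rho_{n'}$. The source of a move of class $c$ is the end of the unique directed path from it labelled $(c,1,-)(c,2,-)(c,3,-)$, and similarly for its target. We obtain a class-preserving isomorphism from $Y_n$ to $Y_{n'}$, so $T_n \cong T_{n'}$ by Lemma~\ref{lem:trees}.

This proves hardness. Membership is Proposition~\ref{prop:upper}. \qed
\end{proof}

\section{Graphs of Suffix Systems}
\label{sec:suffix}

We finally consider rules with variables. In \cite{me04}, a system is called \emph{suffix} if, whenever a right-hand side and a left-hand side overlap, one of them is a subterm of the other, up to renaming. Its \emph{transition graph} is the unlabelled graph of all rewriting steps, with no initial term. That paper asks whether these graphs have a decidable first-order theory with reachability, and suggests that they are strictly more general than the graphs of ground systems.

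Both points follow easily from a theorem of Vorobyov \cite{vo02}, which strengthens a result of Treinen \cite{tr98}: there is a finite linear system $R$ over an alphabet $F$ such that the first-order theory of $(T(F),\to_R)$ is undecidable.

\begin{proposition}
\label{prop:suffix}
Some finite linear suffix system has a transition graph with an undecidable first-order theory. This graph is not isomorphic to the graph of any recognizable ground system.
\end{proposition}

\begin{proof}
For each rule $l \to r$ of $R$, let $\bar x$ list the variables of $l$. Take two new symbols $k$ and $k'$ and the rules
\[
k(\bar x) \to r, \qquad k(\bar x) \to k'(\bar x), \qquad k'(\bar x) \to l .
\]
For each constant $a \in F$, add a new constant $k'_a$ and the rule $k'_a \to a$, so that every term of $T(F)$ is a vertex. The only overlaps are between $k'(\bar x)$ and itself, so this system is suffix. Its normal forms are the terms of $T(F)$, and they form a first-order definable set.

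We claim that, for normal forms $s$ and $t$, we have $s \to_R t$ if and only if some term $u$ has exactly two successors, $t$ and $u'$, and $u' \to s$. If $s=c[l\sigma]$ and $t=c[r\sigma]$, take $u=c[k(\bar x)\sigma]$.

Conversely, the rules for primed symbols erase no argument. If the step $u \to t$ used one of them, then $u$ would have only one new symbol and only one successor. So $u=c[k(\bar x)\sigma]$ and $t=c[r\sigma]$, where $c$ contains no new symbol. The other successor is then $u'=c[k'(\bar x)\sigma]$. The step $u' \to s$ must remove this occurrence of $k'$, so $s=c[l\sigma]$.

Thus $(T(F),\to_R)$ is first-order definable in the transition graph. The last claim follows from Theorem~\ref{th:known}. \qed
\end{proof}

\section{Conclusion}

The isomorphism problem separates ground term rewriting graphs sharply from pushdown graphs. It is undecidable for finite systems, with a $\Pi^0_1$-complete rooted form, and $\Sigma^1_1$-complete for recognizable systems. Courcelle's method, which characterizes a graph by a single sentence, cannot extend to this family. By Theorem~\ref{th:finite}, no sentence whose truth is decidable on these graphs characterizes $G(R_0)$ among them.

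Several cases are not settled here. Our reductions rely on the restriction to derivable terms. They do not apply to the graph of a ground system on all terms, considered in \cite{gl14}, or on all well-typed terms, as in \cite{co02}. The graphs of Section~\ref{sec:twist} have finite but unbounded degree, and we do not know whether isomorphism is decidable in bounded degree. Finally, when neither graph is fixed, unrooted isomorphism for finite systems is $\Pi^0_1$-hard and belongs to $\Sigma^0_2$, and its exact level remains to be found.

\end{document}
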